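# An elementary proof of the Besov embedding theorem for neural network approximation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gribonval, Kutyniok, Nielsen and Voigtlaender compared Besov spaces with the approximation spaces of networks with activation $u_+^r$. Their theorem consists of a direct embedding, an obstruction to inverse embeddings, and an inverse embedding in dimension one. We give a short, self-contained proof of all three parts for all exponents. It uses no spline or wavelet characterization, no extension theorem and no interpolation theorem. It also strengthens the first two parts.

## 1. The theorem

### Definitions

Fix $r\in\mathbb N$. A *network of depth* $\ell$ is a composition
$$T_\ell\circ\rho_{\ell-1}\circ T_{\ell-1}\circ\dots\circ\rho_1\circ T_1:\mathbb R^d\to\mathbb R.$$
The $T_i$ are affine, and $\rho_i$ applies to each coordinate (a *neuron*) either $u\mapsto u_+^r$ or the identity. The *size* is either the number of neurons or the number of *weights*, meaning nonzero matrix entries. We treat both conventions together.

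Let $\mathscr L:\mathbb N\to\mathbb N\cup\{\infty\}$ be nondecreasing, and let $L=\sup\mathscr L$. Put
$$\nu=\lfloor L/2\rfloor\ \text{ if size counts weights},\qquad \nu=L-1\ \text{ if size counts neurons}.$$
Let $\Sigma_0=\{0\}$, and let $\Sigma_n$ consist of the networks of size at most $n$ and depth at most $\mathscr L(n)$.

For a bounded domain $\Omega$, let $X_p=L_p(\Omega)$ if $0<p<\infty$. Let $X_\infty$ be the uniformly continuous functions with the supremum norm. Write $E_n(f)=\inf_{g\in\Sigma_n}\|f-g\|_p$. The space $A^\alpha_q(X_p)$, called $W^\alpha_q$ or $N^\alpha_q$ in [1], is defined by finiteness of
$$\|f\|_{A^\alpha_q}=\big\|(n^{\alpha-1/q}E_{n-1}(f))_{n\ge1}\big\|_{\ell_q}
\asymp\|f\|_p+\big\|(\beta^{j\alpha}E_{n_0\beta^j}(f))_{j\ge0}\big\|_{\ell_q}.\tag{1}$$
The equivalence holds for any fixed integers $n_0\ge1$ and $\beta\ge2$, since $E_n$ is monotone.

Given $s>0$, put $k=\lfloor s\rfloor+1$ and $c_i=(-1)^i\binom ki$. Let $\Pi$ be the polynomials of degree less than $k$. Set
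$$\Delta_hf(x)=\sum_{i=0}^kc_if(x+ih)$$
if the segment $[x,x+kh]$ lies in $\Omega$, and $\Delta_hf(x)=0$ otherwise. Besov spaces have their usual definition:
$$\omega(f,t)_p=\sup_{|h|\le t}\|\Delta_hf\|_p,\qquad
\|f\|_{B^s_{p,q}}=\|f\|_p+\|t^{-s}\omega(f,t)_p\|_{L_q((0,1),dt/t)}.$$
The space $(X,Y)_{\theta,q}$ has quasi-norm $\|t^{-\theta}K(f,t)\|_{L_q((0,\infty),dt/t)}$, where $K(f,t)=\inf_g(\|f-g\|_X+t\|g\|_Y)$. Implied constants depend only on the fixed parameters, including $\Omega$ and $\mathscr L$.

**Theorem.** *Let $L\ge2$, $s>0$ and $0<p,q\le\infty$.*

**(a)** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain. Then*
$$B^s_{p,q}(\Omega)\hookrightarrow A^{s/d}_q(X_p)$$
*provided that, for some integer $\ell$ with $2\le\ell\le L$, either*

- *$p<\infty$, $\ \ell\ge\min\{d+1,3\}$ and $s<r^{\ell-1}+1$; or*
- *$p=\infty$, $\ r^{\ell-2}\ge d$ and $s<r$.*

**(b)** *Let $\Omega=(0,1)^d$, $\alpha>0$ and $0<\sigma,\tau\le\infty$. If $A^\alpha_q(X_p)\hookrightarrow B^s_{\sigma,\tau}(\Omega)$, then $\alpha\ge\nu s$. In particular, no such embedding exists when $L=\infty$.*

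**(c)** *Let $\Omega=(0,1)$, $p<\infty$, $L<\infty$ and $1/\sigma=s+1/p$. Then*
$$A^{\nu s}_\sigma(L_p)\hookrightarrow B^s_{\sigma,\sigma},\qquad
A^{\theta\nu s}_q(L_p)\hookrightarrow(L_p,B^s_{\sigma,\sigma})_{\theta,q}\quad(0<\theta<1).$$

### Previous results

This contains the three statements with which [1] culminates.

- Theorem 5.5 of [1] is (a) for $s<r+\min\{1,1/p\}$, assuming either $d=1$, or $r\ge2$ and $L\ge2+2\lceil\log_2d\rceil$. In the remaining cases with $L\ge3$ it covers $s<\min\{1,1/p\}$. To recover it, take $\ell=\min\{d+1,3\}$ if $p<\infty$, and $\ell=2+\lceil\log_2d\rceil$ if $p=\infty$.
- Theorem 5.7 of [1] is (b) with the weaker conclusion $\alpha\ge\nu\min\{s,2\}$.
- Theorem 5.13 of [1] is (c).

The proof in [1] is the only proof of the whole statement that I know. Later work gives direct estimates in other regimes. Ali and Nouy [2] use wavelets and extension operators to reach arbitrary smoothness and the critical embedding line, for $r\ge2$, $p>1$ and sufficient depth. For ReLU networks of growing depth, see [3, 4]. Those results are not reproved here.

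### What is new

The main contribution is the proof, which makes the following replacements.

| In [1] | Here |
|---|---|
| Emulation of B-splines and the DeVore–Popov characterization [5] | Local polynomials on one grid, multiplied by a box or a hat |
| Besov extension theorems, separately for $p\ge1$ and $p<1$ | One finite difference pointing into the domain |
| Explicit second differences of sawtooth functions | The identity $f(x+h)=-f(x)$ |
| Two inductions using Telgarsky's semi-algebraic gates [6] | One count of paths |
| Jackson–Bernstein theory and interpolation of Besov spaces [7] | A numerical inequality, Lemma 6 |

There are also two improvements. For $p<\infty$, depth three gives the whole range of [1] in every dimension, including for $r=1$. In (b), the cap $\min\{s,2\}$ disappears, so the exponent in (c) is optimal for every $s$.

Several ingredients are known, and I credit them where they occur. The two classical inequalities that we need, those of Whitney and Petrushev, are proved below. No cited result is used as an input.

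## 2. Proof of (a)

Let $V_\ell$ be the set of locally uniform limits on $\mathbb R^d$ of sequences of depth-$\ell$ networks with a bounded number of neurons, and hence of weights. Running networks in parallel shows that $V_\ell$ is a vector space. It is invariant under affine substitutions and closed under locally uniform limits with a common size bound. The space $V_1$ consists of the affine functions, and $V_\ell\subset V_{\ell+1}$.

The first lemma is standard; compare [1, 8, 9].

**Lemma 1.** *If $1\le j\le r$ and $g,g_1,\dots,g_j\in V_\ell$, then $g_+^j$ and $g_1\cdots g_j$ lie in $V_{\ell+1}$. Hence a product of at most $r^i$ members of $V_\ell$ lies in $V_{\ell+i}$.*

*Proof.* We have $(g+t)_+^r\in V_{\ell+1}$, with a size bound independent of $t$. Its difference quotients of order $r-j$ at $t=0$ converge locally uniformly to $(r!/j!)\,g_+^j$. For products, use
$$j!\,g_1\cdots g_j=\sum_{S\subset\{1,\dots,j\}}(-1)^{j-|S|}\Big(\sum_{i\in S}g_i\Big)^j,\qquad u^j=u_+^j+(-1)^j(-u)_+^j.\tag{2}$$
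∎

The next lemma switches a neuron off with a large penalty, a familiar device for the ReLU [10]. For related exact representations using several activation functions, see [11].

**Lemma 2.** *Assume the hypotheses of (a). Put*
$$\phi=\mathbf 1_{[0,1)^d}\quad(p<\infty),\qquad \phi(x)=\prod_{i=1}^d(1-|x_i|)_+\quad(p=\infty).$$
*For every $P\in\Pi$, the function $P\phi$ is a limit in $L_{p,\mathrm{loc}}(\mathbb R^d)$ of depth-$\ell$ networks whose size is bounded independently of $P$.*

*Proof.* It suffices to treat the finitely many monomials $P\in\Pi$.

*Case $p<\infty$, $\ell\ge3$.* Since $\deg P\le r^{\ell-1}$, we can write $P$ as a product of $r$ monomials of degree at most $r^{\ell-2}$. These lie in $V_{\ell-1}$. By (2), $P$ is a linear combination of functions $g_+^r$ with $g\in V_{\ell-1}$. The nonnegative function
$$H(x)=\sum_i\big((-x_i)_++(x_i-1)_+\big)\in V_2\subset V_{\ell-1}$$
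vanishes exactly on $[0,1]^d$. Thus
$$(g-MH)_+^r\downarrow g_+^r\phi\quad\text{almost everywhere as }M\to\infty.$$
The left side lies in $V_\ell$, with a size bound independent of $M$. Dominated convergence finishes this case.

*Case $p<\infty$, $\ell=2$.* Here $d=1$ and $\deg P\le r$. So $P\phi$ is a linear combination of the functions $(x-c)_+^j\in V_2$ and $\mathbf 1_{x\ge c}$, with $c\in\{0,1\}$ and $1\le j\le r$. The step function is the bounded almost everywhere limit of $M(x-c)_+-M(x-c-1/M)_+$.

*Case $p=\infty$.* Now $P\phi$ is a product of $d\le r^{\ell-2}$ factors $x_i^a(1-|x_i|)_+$ with $a\le r-1$. Since $(1-|u|)_+=(u+1)_+-2u_++(u-1)_+$, each factor is a linear combination of functions $(x_i-c)_+^j$ with $1\le j\le r$. The factors therefore lie in $V_2$, and $P\phi\in V_\ell$. ∎

For points $x,y$, write
$$[x,y]_i=x+\tfrac ik(y-x),\qquad Df(x,y)=\sum_{i=0}^kc_if([x,y]_i).$$
The following classical inequality [12–14] is proved in Section 5.

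**Lemma 3 (Whitney).** *Let $R$ be a compact convex set with nonempty interior, equipped with normalized Lebesgue measure. Let $f\in L_p(R)$, with $f$ continuous if $p=\infty$. Some $P\in\Pi$ satisfies*
$$\|f-P\|_{L_p(R)}\le C\|Df\|_{L_p(R\times R)}.$$
*The constant $C=C(R,k,p)$ is unchanged by translating or dilating $R$.*

*Proof of (a).* For small $t>0$, consider the $O(t^{-d})$ cubes $Q_z=t(z+[-1,1]^d)$, $z\in\mathbb Z^d$, that meet $\Omega$. We claim that each has a vector $v=v_z$, taken from a fixed finite set, such that
$$R_z:=Q_z+[tv,ktv]\subset\Omega,\qquad [x,x+ktv]\subset\Omega\quad(x\in Q_z\cap\Omega).\tag{3}$$

If $Q_z\subset\Omega$, take $v=0$. For the other cubes, cover $\partial\Omega$ by finitely many charts in which $\Omega$ is the region above a $\Lambda$-Lipschitz graph. In each chart, let $v$ point upward with length $3\sqrt d(1+\Lambda)$. For small $t$, the $kt|v|$-neighbourhood of a cube meeting $\partial\Omega$ lies in a single chart. On that cube, the height above the graph exceeds $-2\sqrt d(1+\Lambda)t$. This gives (3).

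The $R_z$ are translated dilates of finitely many convex bodies. Lemma 3 on $R_z$ therefore gives $P_z\in\Pi$ with a uniform constant. As in Dai and Prymak [15, §2], one difference transfers the estimate to $x\in Q_z\cap\Omega$:
$$(f-P_z)(x)=\Delta_{tv}f(x)-\sum_{i=1}^kc_i(f-P_z)(x+itv).$$
For $p<\infty$, substituting $y=x+kh$ in Lemma 3 now yields
$$\int_{Q_z\cap\Omega}|f-P_z|^p\lesssim\int_{Q_z\cap\Omega}|\Delta_{tv}f|^p+t^{-d}\int_{|h|\le Ct}\int_{R_z}|\Delta_hf|^p\,dx\,dh.\tag{4}$$

Put $S_t(x)=\sum_zP_z(x)\phi(x/t-z)$. The functions $\phi(x/t-z)$ are nonnegative, vanish outside $Q_z$, and sum to one on $\Omega$. Hence
$$|f(x)-S_t(x)|\le\max_{z:\,x\in Q_z}|f(x)-P_z(x)|.$$
Both $(Q_z)$ and $(R_z)$ have bounded overlap, and only finitely many $v$ occur. Summing (4) gives
$$\|f-S_t\|_p\lesssim\omega(f,Ct)_p.$$
For $p=\infty$, the same bound follows by taking suprema in place of integrals and sums.

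By Lemma 2, $S_t$ is an $X_p$-limit of networks of depth $\ell$ and size $O(t^{-d})$. Also, $\mathscr L(n)\ge\ell$ for large $n$. Thus, for a fixed $n_0$ and all large $j$,
$$E_{n_02^{jd}}(f)\lesssim\omega(f,C2^{-j})_p.$$
The finitely many earlier errors are at most $\|f\|_p$. Multiply by $2^{js}$, take the $\ell_q$ quasi-norm, and use (1) and the monotonicity of $\omega$. ∎

## 3. Proof of (b)

We may assume $L<\infty$. If $L=\infty$, the argument applies with every finite depth in place of $L$. As in [1, 6], we test the embedding on sawtooth functions.

Let $Z(u)=\operatorname{dist}(u,2\mathbb Z)$. Then $Z(nZ(u))=Z(nu)$ for $n\in\mathbb N$, and $Z(u+1)=1-Z(u)$. On $[0,1]$,
$$Z(nu)=(nu)_++2\sum_{i=1}^{n-1}(-1)^i(nu-i)_+.$$
By Lemma 1, the right side is a locally uniform limit of depth-two networks of size $O(n)$.

Compose $\nu$ such networks. Keeping one identity neuron between consecutive copies gives depth $2\nu$ and $O(n)$ weights. Merging adjacent affine maps instead gives depth $\nu+1$ and $O(n)$ neurons. Under either convention, for large $n$,
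$$f_n(x)=Z(n^\nu x_1)-\tfrac12$$
is therefore a uniform limit on $\Omega$ of members of $\Sigma_{Cn}$. Since $|f_n|\le1$, this gives $\|f_n\|_{A^\alpha_q}\lesssim n^\alpha$.

For $h=(n^{-\nu},0,\dots,0)$ we have $f_n(x+h)=-f_n(x)$. So $\Delta_hf_n=2^kf_n$ on the part of $\Omega$ where $x_1<1-kn^{-\nu}$, and $|f_n|\ge1/4$ on half of that set. For large $n$ it follows that $\omega(f_n,t)_\sigma\gtrsim1$ whenever $t\ge n^{-\nu}$. The assumed embedding now gives
$$n^{\nu s}\lesssim\|f_n\|_{B^s_{\sigma,\tau}}\lesssim\|f_n\|_{A^\alpha_q}\lesssim n^\alpha.$$
Let $n\to\infty$. ∎

## 4. Proof of (c)

Here $\Omega=(0,1)$ and $p,L<\infty$. Put $m=r^{L-1}$.

Bounding the number of pieces by a number of paths is an idea found in Bartlett, Harvey, Liaw and Mehrabian [16]. It explains both values of $\nu$ at once.

**Lemma 4.** *For $n\ge1$, every member of $\Sigma_n$ is piecewise polynomial of degree at most $m$, with $O(n^\nu)$ pieces.*

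*Proof.* Each hidden layer multiplies the degree by at most $r$, which gives the degree bound. Draw an edge for each weight, and let $\pi(v)$ count the paths from the input to the node $v$. If $\pi(v)=0$, then $v$ computes a constant.

Otherwise, a node $v$ in layer $i$ has at most $(m+1)^i\pi(v)$ pieces. This follows by induction from three facts: numbers of pieces are subadditive under sums; an activation cuts each piece into at most $m+1$ pieces; and $\pi(v)=\sum_{u\to v}\pi(u)$.

An input–output path is determined by its at most $L-1$ neurons. It is also determined by its at most $\lfloor L/2\rfloor$ even-numbered edges, since these touch all its neurons. Thus $\pi(\text{output})\le n^\nu$. ∎

For $0<1/\tau-1/p<k$, put
$$I_\tau(g)=\int_0^1t^{\tau/p-2}\,\omega(g,t)_\tau^\tau\,dt.$$
With $B=B^s_{\sigma,\sigma}$, we have $\|g\|_B=\|g\|_\sigma+I_\sigma(g)^{1/\sigma}$. The next lemma is Petrushev's inequality [17], with the usual direct proof.

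**Lemma 5.** *If $g$ has at most $N$ polynomial pieces, each of degree at most $m$, then $I_\tau(g)\lesssim N^{1-\tau/p}\|g\|_p^\tau$.*

*Proof.* For a piece $J$, put $M_J=|J|^{-1/p}\|g\|_{L_p(J)}$. Scaling and equivalence of quasi-norms on polynomials give $|g|\lesssim M_J$ and $|g^{(k)}|\lesssim|J|^{-k}M_J$ on $J$.

Let $|h|\le t$. If $[x,x+kh]$ lies in a piece $J$, then $|\Delta_hg(x)|\lesssim M_J\min\{1,t/|J|\}^k$. If it meets several pieces, then every $x+ih$ is within $kt$ of an endpoint of its own piece. Integrating over both kinds of $x$ gives
$$\omega(g,t)_\tau^\tau\lesssim\sum_J|J|\,M_J^\tau\min\{1,t/|J|\}^\gamma,\qquad\gamma=\min\{1,k\tau\}.$$
Since $0<1-\tau/p<\gamma$, integration in $t$ and Hölder's inequality give
$$I_\tau(g)\lesssim\sum_J|J|^{\tau/p}M_J^\tau=\sum_J\|g\|_{L_p(J)}^\tau\le N^{1-\tau/p}\|g\|_p^\tau.\qquad∎$$

The following pointwise inequality, in the spirit of Marcinkiewicz's argument, replaces the interpolation of Besov spaces.

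**Lemma 6.** *Let $0<\varepsilon,\kappa<1$ and $\sigma_\pm=\sigma/(1\pm\varepsilon)$. If $0<\lambda_{j+1}\le\kappa\lambda_j$, then for finitely many $a_j\ge0$,*
$$\Big(\sum_ja_j\Big)^\sigma\le C(\sigma,\varepsilon,\kappa)\sum_\pm\sum_j\lambda_j^{\sigma-\sigma_\pm}a_j^{\sigma_\pm}.$$

*Proof.* Scaling $(a_j)$ and $(\lambda_j)$ together, we may assume $\sum a_j=1$. Two geometric series give $\sum_j\min\{\lambda_j^\varepsilon,\lambda_j^{-\varepsilon}\}\le C_0(\varepsilon,\kappa)$. So for some $j$ and some sign, $\lambda_j^{\pm\varepsilon}a_j\ge1/C_0$. The corresponding term on the right is $(\lambda_j^{\pm\varepsilon}a_j)^{\sigma_\pm}\ge C_0^{-\sigma_\pm}$. ∎

*Proof of (c).* Let $0\ne f\in L_p$. Put
$$N_j=2^{j\nu},\qquad b=2^{\nu s},\qquad e_j=E_{2^j-1}(f)+b^{-2j}\|f\|_p.$$
The $e_j$ are positive and decreasing. By (1),
$$\|(b^{\theta j}e_j)_j\|_{\ell_q}\lesssim\|f\|_{A_q^{\theta\nu s}}\qquad(0<\theta\le1).\tag{5}$$
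Choose $g_j\in\Sigma_{2^j-1}$ with $\|f-g_j\|_p\le e_j$, so that $g_0=0$. The differences $u_j=g_{j+1}-g_j$ satisfy $\|u_j\|_p\lesssim e_j$ and have $O(N_j)$ pieces, by Lemma 4.

Fix $\varepsilon$ so small that $0<1/\sigma_\pm-1/p<k$. Since $g_n=\sum_{j<n}u_j$, we can bound $|\Delta_hg_n(x)|^\sigma$ by Lemma 6 with
$$a_j=|\Delta_hu_j(x)|,\qquad\lambda_j=e_j(tN_j)^{-1/p},\qquad\kappa=2^{-\nu/p}.$$
Integrate in $x$, take the supremum over $|h|\le t$, and integrate against $t^{\sigma/p-2}dt$. By Lemma 5,
$$I_\sigma(g_n)\lesssim\sum_\pm\sum_{j<n}(e_jN_j^{-1/p})^{\sigma-\sigma_\pm}I_{\sigma_\pm}(u_j)\lesssim\sum_{j<n}N_j^{1-\sigma/p}e_j^\sigma.$$
Now $N_j^{1-\sigma/p}=b^{j\sigma}$ and $\|g_n\|_\sigma\le\|g_n\|_p\lesssim e_0$. Hence
$$\|g_n\|_B^\sigma\lesssim\sum_{j\le n}(b^je_j)^\sigma.\tag{6}$$

If $f\in A^{\nu s}_\sigma$, then $g_n\to f$ in $L_p$, and hence in $L_\sigma$. So $\omega(g_n,t)_\sigma\to\omega(f,t)_\sigma$ for every $t$. Fatou's lemma, (6) and (5) give the first embedding.

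For the second, use $K(f,b^{-n})\le e_n+b^{-n}\|g_n\|_B$ and (6) to get
$$\big(b^{\theta n}K(f,b^{-n})\big)^\sigma\lesssim\sum_{j\le n}b^{-(1-\theta)\sigma(n-j)}(b^{\theta j}e_j)^\sigma.$$
Convolution with a decaying geometric sequence is bounded on $\ell_{q/\sigma}$, including when $q/\sigma<1$. By (5),
$$\big\|(b^{\theta n}K(f,b^{-n}))_{n\ge0}\big\|_{\ell_q}\lesssim\|f\|_{A^{\theta\nu s}_q}.$$
Since $K(f,t)$ is monotone in $t$ and at most $\|f\|_p$, this is the second embedding. ∎

## 5. Proof of Whitney's inequality

Lemma 3 is classical, and this section serves only to make the paper self-contained. We reduce every finite $p$ to the supremum norm by taking a median. The reduction adapts the self-correction argument from low-degree testing [18].

**Step 1: the supremum norm.** We show that every bounded Borel function $g$ on $R$ satisfies
$$\min_{P\in\Pi}\sup_R|g-P|\lesssim\sup_{R\times R}|Dg|.\tag{7}$$
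Let $\psi$ be a smooth probability density supported in $R$. In this step, integrals use ordinary Lebesgue measure. Put
$$Sg(x)=g(x)-\int Dg(x,y)\psi(y)\,dy=-\sum_{j=1}^kc_j\Big(\frac kj\Big)^d\int_Rg(z)\,\psi\Big(x+\frac kj(z-x)\Big)dz.$$
Then $\sup|g-Sg|\le\sup|Dg|$. Also, $Sg$ is smooth, with each derivative bounded by a constant times $\sup|g|$.

If (7) fails, there are $g_n$ at uniform distance $1$ from $\Pi$, with $\sup|g_n|=1$ and $\sup|Dg_n|\to0$. By the Arzelà–Ascoli theorem, a subsequence of $Sg_n$, and hence of $g_n$, converges uniformly to some $g$. Then $Dg=0$, so $g=Sg$ is smooth. Letting $y\to x$ in $Dg(x,y)=0$ shows that all directional derivatives of order $k$ vanish. Thus $g\in\Pi$, a contradiction.

**Step 2: finite $p$.** Integrals now use normalized measure. Take $f$ Borel and everywhere finite, and put $\delta=\|Df\|_{L_p(R\times R)}$. For $x,x',y,y'\in R$,
$$\big[[x,x']_i,[y,y']_i\big]_j=\big[[x,y]_j,[x',y']_j\big]_i.$$
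Apply $f$, multiply by $c_ic_j$ and sum:
$$\sum_{i=0}^kc_i\,Df([x,x']_i,[y,y']_i)=\sum_{j=0}^kc_j\,Df([x,y]_j,[x',y']_j).\tag{8}$$

For fixed $x$ and $j\ge1$, the point $[x,y]_j$ has density at most $k^d$ when $y$ is uniform in $R$. So each term on the right with $j\ge1$ is $O(\delta)$ in $L_p(dy\,dy')$, for every fixed $x,x'$. Likewise, each term on the left with $i\ge1$ is $O(\delta)$ in $L_p(dx'\,dy')$, for every fixed $x,y$. The two remaining terms therefore satisfy
$$\iint|Df(x,y)-Df(x,x')|^p\,dy\,dx'\lesssim\delta^p\qquad\text{for every }x.\tag{9}$$

Let $\mu(x)$ be the least median of $y\mapsto Df(x,y)$. This is a Borel function of $x$. For every real $c$,
$$|\mu(x)-c|^p\le2\int|Df(x,y)-c|^p\,dy,$$
because the integrand is at least $|\mu(x)-c|^p$ on half of $R$. We use three choices of $c$.

- Taking $c=0$ gives $\|\mu\|_p\lesssim\delta$.
- Taking $c=f(x)$ gives $\sup|f-\mu|\lesssim\|f\|_p$, by the density bound. So $g=f-\mu$ is bounded.
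- Taking $c=Df(x,x')$ and using (9) gives $\|Df(x,\cdot)-\mu(x)\|_p\lesssim\delta$ for every $x$.

Now fix $x,x'$ in (8), and let $y,y'$ be independent and uniform. Every $[y,y']_i$ has density at most $k^d$. So in $L_p(dy\,dy')$, the left side is within $O(\delta)$ of the constant $D\mu(x,x')$. The right side is within $O(\delta)$ of the constant $Df(x,x')$. Hence $\sup|Dg|\lesssim\delta$.

By (7), some $P\in\Pi$ has $\sup|g-P|\lesssim\delta$. Therefore
$$\|f-P\|_p\lesssim\|\mu\|_p+\sup|g-P|\lesssim\delta.$$
The constant is invariant under translation and dilation of $R$, by a change of variables. This proves Lemma 3 and completes the proof of the theorem. ∎

**Remark.** It is also shown in [1] that $A^\alpha_q$ is a quasi-Banach space and does not change if identity neurons are forbidden. Neither fact was used above, and both are quick to check.

A nonconstant network of size $n$ has depth at most $n+1$. Padding the shallower of two networks with identity neurons thus gives $\Sigma_n+\Sigma_n\subset\Sigma_{3n}$, and (1) gives the quasi-triangle inequality. Completeness follows from Fatou's lemma, since $\|f\|_p\le\|f\|_{A^\alpha_q}$ and each $E_n$ is continuous on $X_p$.

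Finally, (2) applied to the $r$ factors $u,1,\dots,1$ writes $u$ as a linear combination of functions $(au+b)_+^r$. Substituting this for every identity neuron preserves the depth and multiplies the size by at most a constant.
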